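\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}(#1)}}
\newcommand{\tn}[1]{\ensuremath{\mathsf{tn}(#1)}}
\newcommand{\qn}[1]{\ensuremath{\mathsf{qn}(#1)}}

\title{Greedy Layout of Graphs with Bounded Tree-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{track layout} of a graph splits the vertices into ordered independent sets so that the edges between any two sets do not cross. A \emph{queue layout} orders all the vertices and splits the edges into sets containing no nested pair. Dujmovi\'c, Morin and Wood (2005) proved that graphs of bounded tree-width have track layouts with a bounded number of tracks, and therefore have bounded queue-number and three-dimensional grid drawings of linear volume. We give a short proof of this theorem, with no tree-partitions and no induction on the tree-width. One greedy rule labels the edges of a spanning tree, and a second orders the vertices. For tree-width $k$, this ordering yields:

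(1) a queue layout with $2^k-1$ queues, which matches the bound of Wiechert (2017);

(2) a track layout with $3^{k(k+1)/2}$ tracks, which improves on the previous best general bound of $(k+1)(2^{k+1}-2)^k$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In a \emph{queue layout}, the vertices of a graph are placed along a line and the edges are divided into classes, within which no edge is nested inside another \cite{HR}. In a \emph{track layout}, the vertices are placed along several lines, and the edges between any two lines do not cross. For a tree, breadth-first search solves both problems. Its vertex-ordering needs one queue \cite{HR}, and grouping the vertices by depth modulo $3$ gives three tracks \cite{FLW}.

Ganley and Heath~\cite{GH} asked whether every class of bounded tree-width has layouts with a bounded number of queues. Dujmovi\'c, Morin and Wood~\cite{DMW} proved that it does. Their main theorem bounds the number of tracks in terms of the tree-width, and they deduced from it both the result on queues and the existence of three-dimensional grid drawings of linear volume. The result on queues later became an ingredient in the proof that planar graphs have bounded queue-number \cite{DJMMUW}.

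The simplest earlier proof that we know of is due to Wiechert~\cite{Wiechert}. It has three stages. The first is the tree-partition theorem of \cite{DMW}, which decomposes a $k$-tree into $(k-1)$-trees attached to one another along cliques. The second is an induction on $k$, with a strengthened hypothesis, that merges queue layouts of the parts. The third converts queues into tracks by a lemma of \cite{DMW}, which rests on acyclic colourings and a theorem of Alon and Marshall~\cite{AM}.

Our proof uses none of these results. We label the edges of the elimination tree of a $k$-tree greedily with $1,\dots,k$, and then search this tree, always taking the smallest label available. Each edge of the graph spans a path in the tree, and its \emph{type} is the set of left-to-right maxima of the labels on that path. The edges of each type form a queue. The track of a vertex is a vector and a triangular matrix modulo $3$, chosen so that the tracks of two adjacent vertices reveal the type of the edge between them. The argument consists of three short lemmas, and for $k=1$ it is the construction for trees described above.

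Several ideas come from earlier work. Our ordering was suggested by unrolling Wiechert's recursion, and the $2^k-1$ types mirror his recurrence $q_k=2q_{k-1}+1$. The search is Prim's algorithm~\cite{Prim} with breadth-first tie-breaking. The labelling is a relative of edge rankings \cite{IRV}, in which every path has a unique largest label. Counting modulo $3$ extends the wrapping method of Felsner, Liotta and Wismath~\cite{FLW}. The plan of making two tracks determine the queue and direction of the edges between them is from \cite{DMW}, following \cite{AM}. The new ingredients are the labelling rule, which replaces the recursion, and the encoding of types by a matrix.

In \S\ref{sec:Background} we give definitions, state the results, and compare them with known bounds. The labelling is constructed in \S\ref{sec:Labels}, the queue layout in \S\ref{sec:Queues}, and the track layout in \S\ref{sec:Tracks}. The known passage from tracks to drawings is included in \S\ref{sec:Drawings}, and \S\ref{sec:Problems} lists two open problems.

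%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and Results}\label{sec:Background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Graphs are finite and simple, and $k$ is a non-negative integer.

\subsection{Tree-Width}\label{sec:TreeWidth}

A \emph{tree-decomposition} of a graph $G$ assigns a \emph{bag} of vertices to each node of a tree. The two ends of each edge must share a bag, and the nodes whose bags contain a given vertex must form a non-empty subtree. The \emph{tree-width} of $G$ is the least $k$ for which this can be done with bags of size at most $k+1$. As in \cite{DMW,Wiechert}, a \emph{$k$-tree} is a graph whose vertices can be numbered $v_1,\dots,v_n$ so that the earlier neighbours of each vertex form a clique of size at most $k$.

We need only the standard fact that a graph of tree-width at most $k$ is a subgraph of a $k$-tree (see \cite{Bodlaender}). To see this, root the decomposition, make each bag a clique, and sort the vertices by the depth of the highest bag containing them. The earlier neighbours of a vertex then all lie in its highest bag.

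\subsection{Track Layouts}

A \emph{track} is a totally ordered independent set of vertices. Edges $uv$ and $u'v'$ form an \emph{X-crossing} if $u$ precedes $u'$ in one track and $v'$ precedes $v$ in another. A \emph{$t$-track layout} of $G$ is a partition of $V(G)$ into at most $t$ tracks with no X-crossing, and the least such $t$ is the \emph{track-number} \tn{G}. The following is our main result.

\begin{theorem}\label{thm:Tracks}
If $G$ has tree-width at most $k$, then $\tn{G}\leq 3^{k(k+1)/2}$.
\end{theorem}

The bound of Dujmovi\'c, Morin and Wood~\cite{DMW} is $3^k\cdot6^{(4^k-3k-1)/9}$. Theorem~\ref{thm:Tracks} implies it for every $k$, since our bound equals $3^k\cdot3^{\binom k2}$ and $4^k\geq1+3k+9\binom k2$ by the binomial theorem. Wiechert~\cite{Wiechert} obtained $(k+1)(2^{k+1}-2)^k$, which is still the general bound listed in the recent paper of Bekos \emph{et al.}~\cite{BDHK}. The first values are as follows.
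\begin{center}
\begin{tabular}{l|rrrr}
 & $k=1$ & $k=2$ & $k=3$ & $k=4$\\\hline
Dujmovi\'c, Morin and Wood & $3$ & $54$ & $1\,259\,712$ & $81\cdot6^{27}$\\
Wiechert & $4$ & $108$ & $10\,976$ & $4\,050\,000$\\
Theorem~\ref{thm:Tracks} & $3$ & $27$ & $729$ & $59\,049$
\end{tabular}
\end{center}
For $k=2$, the bound of $15$ due to Di~Giacomo, Liotta and Meijer~\cite{DLM} remains better than ours.

\subsection{Queue Layouts}

Given a total order $\prec$ of $V(G)$, edges $uv$ and $u'v'$ are \emph{nested} if $u\prec u'\prec v'\prec v$. A \emph{queue} is a set of edges with no nested pair. The \emph{queue-number} \qn{G} is the least $q$ such that, for some order, $E(G)$ is the union of $q$ queues. On the way to Theorem~\ref{thm:Tracks} we reprove the best known bound.

\begin{theorem}[Wiechert~\cite{Wiechert}]\label{thm:Queues}
If $G$ has tree-width at most $k$, then $\qn{G}\leq2^k-1$.
\end{theorem}

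\subsection{Three-Dimensional Drawings}

An \emph{$X\times Y\times Z$ drawing} maps the vertices to distinct points of an $X\times Y\times Z$ integer grid and the edges to straight segments. No edge may contain a vertex other than its ends, and two edges may meet only at a common end. The \emph{volume} is $XYZ$. As in \cite{DMW}, a bound on the track-number gives linear volume.

\begin{corollary}\label{cor:Drawings}
An $n$-vertex graph of tree-width at most $k$ has a $2t\times4t\times8n$ drawing, where $t=3^{k(k+1)/2}$. For fixed $k$ the volume is \Oh{n}.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\boldmath Labellings of $k$-Trees}\label{sec:Labels}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Both theorems are trivial for $k=0$, and both kinds of layout restrict to subgraphs. So in \S\S\ref{sec:Labels}--\ref{sec:Tracks} we let $k\geq1$ and let $G$ be a $k$-tree, numbered as in \S\ref{sec:TreeWidth}. We may assume that each vertex other than $v_1$ has an earlier neighbour, since otherwise we can join it to $v_1$.

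Let $T$ be the \emph{elimination tree} of $G$: its root is $v_1$, and the parent of any other vertex is its latest earlier neighbour. The earlier neighbours of $v$ form a clique, so each of them is either the parent of $v$ or an earlier neighbour of that parent. Repeating this observation gives:
\begin{itemize}
\item[$(*)$] If $u$ is an earlier neighbour of $v$, then $u$ is an ancestor of $v$, and $u$ is an earlier neighbour of every other vertex on the path in $T$ from $u$ to $v$.
\end{itemize}
From now on we call earlier neighbours \emph{upper neighbours}, and speak of the \emph{upper} and \emph{lower} ends of an edge of $G$. Write $P(u,v)$ for the path in $T$ from $u$ down to a descendant $v$; the path $P(v,v)$ has no edges. Once the edges of $P(u,v)$ are labelled, where $u\ne v$, let $\mu(u,v)$ be their largest label.

\begin{lemma}\label{lem:Labels}
The edges of $T$ can be labelled with $1,\dots,k$ so that, for every vertex $v$ and every upper neighbour $u$ of $v$:
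\begin{itemize}
\item[\textup{(a)}] if $w$ is an upper neighbour of $v$ strictly below $u$, then $\mu(u,w)$ does not occur on $P(w,v)$;
\item[\textup{(b)}] no label on $P(u,v)$ equals the largest label preceding it on that path.
\end{itemize}
\end{lemma}

\begin{proof}
Work from the root downwards. Consider the edge from a vertex $y$ to its parent, and let $u_1,\dots,u_m$ be the upper neighbours of $y$, from top to bottom. Each $\mu(u_a,u_b)$ with $a<b$ is one of the $m-1\leq k-1$ numbers $\mu(u_j,u_{j+1})$. Give the edge any label different from these.

For (a), let $y\neq w$ be a vertex of $P(w,v)$. By $(*)$, both $u$ and $w$ are upper neighbours of $y$, so the edge from $y$ to its parent is not labelled $\mu(u,w)$. For (b), let $wy$ be an edge of $P(u,v)$ other than the first, with $w$ the parent of $y$. Again $u$ and $w$ are upper neighbours of $y$, so $wy$ is not labelled $\mu(u,w)$.
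\end{proof}

Fix such a labelling. A \emph{record} of a downward path is a label that exceeds all labels before it on the path. The \emph{type} of an edge $uv$ of $G$ with upper end $u$ is the set of records of $P(u,v)$. For example, the labels $\mathbf2,1,1,\mathbf4,3,1,\mathbf5$ give the type $\{2,4,5\}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tree-Width and Queue Layouts}\label{sec:Queues}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

List the vertices one at a time, starting with the root. A \emph{candidate} is an unlisted vertex whose parent is listed. At each step, append a candidate whose edge to its parent has the smallest label, and subject to this, whose parent was listed earliest. Let $\prec$ be the resulting order. Every vertex precedes its proper descendants.

\begin{lemma}\label{lem:Order}
Let $uv$ and $u'v'$ be edges of $G$ of the same type, with upper ends $u$ and $u'$. If $u\prec u'$, then $v\prec v'$.
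\end{lemma}

\begin{proof}
Call a downward path an \emph{$i$-block} if its first label is $i$ and its other labels are less than $i$. Let the common type be $\{i_1<\dots<i_s\}$, and cut $P(u,v)$ and $P(u',v')$ just before each record. By Lemma~\ref{lem:Labels}(b), each path falls into an $i_1$-block, an $i_2$-block, and so on up to an $i_s$-block. Proceeding block by block, it suffices to show that if $P(w,z)$ and $P(w',z')$ are $i$-blocks with $w\prec w'$, then $z\prec z'$.

Let $y$ be the second vertex of $P(w',z')$, and consider the moment just before $y$ is listed. Then $w'$ is listed, and hence so is $w$. If $z$ is not, then the first unlisted vertex of $P(w,z)$ is a candidate. Either the edge to its parent has label less than $i$, or that edge has label $i$ and the parent is $w\prec w'$. In both cases this candidate is preferred to $y$, a contradiction. Thus $z\prec y\preceq z'$.
\end{proof}

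\begin{proof}[Proof of Theorem~\ref{thm:Queues}]
The upper end of an edge precedes its lower end, so by Lemma~\ref{lem:Order} the edges of each type form a queue. A type is a non-empty subset of $\{1,\dots,k\}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tree-Width and Track Layouts}\label{sec:Tracks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to choose tracks that determine the direction and type of each edge. Let $c(v)\in\mathbb Z^k$ be the vector whose $i$th coordinate counts the edges labelled $i$ on the path in $T$ from the root to $v$. Let $r(u,v)\in\{0,1\}^k$ be the indicator vector of the set of records of $P(u,v)$.

Say that a vector \emph{ends at $i$} if its $i$th coordinate is $1$ and all later coordinates are $0$. If $u$ is an upper neighbour of $v$, then the largest label on $P(u,v)$ occurs only once, by Lemma~\ref{lem:Labels}(b). That is,
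\begin{equation}\label{eqn:Ends}
c(v)-c(u)\ \text{ ends at }\ \mu(u,v).
\end{equation}
A $k\times k$ integer matrix is \emph{unitriangular} if its $i$th column ends at $i$ for every $i$. These matrices form a group under multiplication.

\begin{lemma}\label{lem:Matrix}
For each vertex $v$ there is a unitriangular matrix $M_v$ such that
\[
M_v\,\big(c(v)-c(u)\big)=r(u,v)\qquad\text{for every upper neighbour $u$ of $v$.}
\]
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_m$ be the upper neighbours of $v$, from top to bottom, and let $u_{m+1}=v$. For $1\leq j\leq m$, put
\[
i_j=\mu(u_j,u_{j+1}),\qquad a_j=c(u_{j+1})-c(u_j),\qquad b_j=r(u_j,v)-r(u_{j+1},v).
\]
The label $i_j$ does not occur on $P(u_{j+1},v)$, by Lemma~\ref{lem:Labels}(a) if $j<m$ and trivially if $j=m$. In particular, $i_1,\dots,i_m$ are distinct. Since $u_ju_{j+1}$ is an edge, $a_j$ ends at $i_j$ by \eqref{eqn:Ends}. So does $b_j$, because $i_j$ is a record of $P(u_j,v)$ but not of $P(u_{j+1},v)$, and these two paths have the same records greater than $i_j$.

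Form $A$ from the identity matrix by replacing column $i_j$ with $a_j$ for each $j$, and form $B$ in the same way from the $b_j$. Both are unitriangular, so $M_v=BA^{-1}$ is too, and $M_va_j=b_j$ for each $j$. Summing these equations over the indices $j,\dots,m$ gives $M_v(c(v)-c(u_j))=r(u_j,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Tracks}]
Put each vertex $v$ in the track indexed by the pair $(c(v),M_v)$ reduced modulo $3$, and order each track by $\prec$. There are at most $3^k\cdot3^{\binom k2}=3^{k(k+1)/2}$ tracks.

Let $uv$ be an edge. By \eqref{eqn:Ends}, the vector $c(v)-c(u)$ is non-zero modulo $3$, so $u$ and $v$ are in different tracks. Its last non-zero coordinate is $1$ if $u$ is the upper end, and $-1$ otherwise. Thus the two tracks determine which of them contains the upper end. By Lemma~\ref{lem:Matrix}, they then determine the indicator vector of the type modulo $3$, and hence the type itself. So any two edges between the same two tracks have the same type, and their upper ends are in the same track. By Lemma~\ref{lem:Order}, they do not form an X-crossing.
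\end{proof}

One can instead reduce $c(v)$ modulo $4$ and $M_v$ modulo $2$. The same proof applies, since $0$, $1$ and $-1$ are distinct modulo $4$, and an indicator vector is determined by its residue modulo $2$. This gives
\[
\tn{G}\;\leq\;4^k\cdot2^{\binom k2}\;=\;2^{k(k+3)/2},
\]
which is the better bound for $k\geq3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Track Layouts and Three-Dimensional Drawings}\label{sec:Drawings}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Corollary~\ref{cor:Drawings} follows from Theorem~\ref{thm:Tracks} and the next lemma. The lemma and its construction are due to Dujmovi\'c, Morin and Wood~\cite{DMW}, who built on Cohen \emph{et al.}~\cite{CELR} and Pach \emph{et al.}~\cite{PTT}. We include a proof only for completeness.

\begin{lemma}[\cite{DMW}]
An $n$-vertex graph with a $t$-track layout has a $2t\times4t\times8n$ drawing.
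\end{lemma}

\begin{proof}
We may assume that $t\leq n$. Let $h=\lceil n/t\rceil\leq2n/t$. Cut each track into intervals of $h$ vertices and at most one shorter interval. These intervals form a $2t$-track layout. By Bertrand's postulate there is a prime $p$ with $2t<p\leq4t$. For $1\leq i\leq2t$, place the vertices of track $i$, in order, at the points
\[
\big(i,\ i^2\bmod p,\ (i^3\bmod p)+jp\big),\qquad j=0,1,\dots
\]
Since $ph\leq8n$, these points fit in the required grid.

Track $i$ lies on a vertical line, and its points are congruent to $(i,i^2,i^3)$ modulo $p$. Vandermonde determinants on distinct residues are non-zero modulo $p$. Hence no plane contains three of the lines, and no plane contains vertices from four tracks. The first fact shows that no edge passes through a third vertex, and therefore edges with a common end meet nowhere else.

Suppose that two edges with no common end meet. Their four ends lie in a plane, so two of them share a track. The plane is then vertical, and contains the line of each of the four ends. Thus both edges join the same two tracks, where they form an X-crossing. This is a contradiction.
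\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open Problems}\label{sec:Problems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{enumerate}
\item Do graphs of tree-width $k$ have track-number $2^{\Oh{k}}$? The known lower bounds are quadratic in $k$ \cite{BDHK,DMW}. In our construction the vectors account for only $3^k$ possibilities, and the quadratic exponent comes entirely from the matrices.

\item Dujmovi\'c, Morin and Wood~\cite{DMW} asked whether graphs of tree-width $k$ have queue-number polynomial in $k$. To our knowledge this is still open. Wiechert~\cite{Wiechert} proved a lower bound of $k+1$ for $k\geq2$.
\end{enumerate}

\end{document}
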